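# Online Fair Allocation with Arbitrary Independent Input: A Tight Prophet Inequality for Nash Welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online division of items among $n$ agents with additive values, measured against the hindsight-optimal Nash welfare. On adversarial input the best competitive ratio is $\Theta(n)$, and the known stochastic guarantees require every item to be negligible. We show that independence of the items is enough for a constant ratio. When the items come from arbitrary, non-identical, known distributions, the optimal ratio is exactly $e$. The upper bound holds for each agent separately and against any offline allocation rule. One sample from each distribution already gives a constant ratio. With $\mathrm{poly}(1/\varepsilon)$ samples from each, a single algorithm has ratio $1+\varepsilon$ on small independent items, $e+\varepsilon$ on arbitrary independent items, and $O(n/\varepsilon)$ on adversarial input. With no samples, on input that repeats an unknown cycle of distributions $D$ times, the optimal ratio is $\Theta(n^{1/D})$.

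## 1 Introduction

In online fair allocation, $T$ items arrive one at a time, and each must be divided among $n$ agents before the next is seen. The standard objective is the *Nash welfare*, the geometric mean of the agents' utilities. Offline, its maximizer is the competitive equilibrium of a Fisher market and is both envy-free and efficient [EG59].

Online, two regimes are understood. On stationary or nearly stationary input with bounded values, the PACE algorithm converges to the offline optimum as $T\to\infty$ [GPK21, LGK22]. On adversarial input, Yang, Liao and Kroer [YLK23] bound the competitive ratio of PACE and of the integral greedy algorithm when each agent's nonzero values are comparable. They also show that even then no algorithm beats $(n!)^{1/n}\approx n/e$. They ask for further best-of-many-worlds algorithms, under other measures and assumptions.

Many inputs belong to neither regime. Arrivals can be random and yet change completely from round to round, a few items can carry most of an agent's value, and agents can outnumber items. Utilities then do not concentrate, and convergence theorems say nothing. We ask:

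*How much Nash welfare is lost online if the items are independent and nothing else is assumed?*

The answer is a factor of exactly $e$. To our knowledge, no bound independent of $n$ and $T$ was known. The upper bound is not specific to Nash welfare. Every offline rule can be imitated online so that each agent's realized utility is, in geometric mean, at least $1/e$ of what the rule would have given her.

We then remove the need to know the distributions. A greedy algorithm that learns its pacing from one past run of the process has a constant ratio, even if an adversary reorders the items and inserts new ones. A number of past runs that depends on neither $n$ nor $T$ recovers the constant $e$, as part of a best-of-many-worlds guarantee. Table 1 lists the results.

| Input | Information | Upper bound | Lower bound | Theorem |
|---|---|---|---|---|
| Independent | distributions | $e$ | $e$ | 1, 2 |
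| Independent, submodular values | distributions | $3e/2$ | $e$ | 2, 3 |
| Independent | one sample each | $77$ | $2\sqrt e$ | 2, 4 |
| Independent | $\mathrm{poly}(1/\varepsilon)$ samples each | $e+\varepsilon$ | $e$ | 2, 6 |
| $L$ classes of independent items | distribution | $eL$ | $L/e$ | 1, 5 |
| Periodic, $D$ cycles | cycle length | $O(n^{1/D})$ | $(n/e)^{1/D}$ | 5 |

*Table 1: Competitive ratios for Nash welfare. No row bounds or normalizes the values.*

### 1.1 Related Work

**Stochastic input.** The closest work is by Yang, Kumar and Kroer [YKK26], who also consider independent, non-identical items and one historical sample per round. For bounded values they obtain time-averaged regret $\widetilde O(1/T)$. This is sharper than our results when $T$ is large and the other parameters are fixed, but it gives no ratio that is uniform over instances. The stochastic guarantees for PACE [GPK21, LGK22, YLGK24] are likewise asymptotic in $T$.

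**Adversarial input.** The $\Omega(n)$ barrier is due to Banerjee et al. [BGGJ22]. Predictions of each agent's total value reduce the ratio to $O(\log n)$, which is nearly tight [BGGJ22, HLSW25]. Other logarithmic bounds hold when values or agents are balanced [ABJ10, HLSW23]. Cohen and Panigrahi [CP23] obtain $1+\varepsilon$ from one parameter per agent, fitted to the instance.

**Prophet inequalities.** This literature begins with [KS77], and includes single-sample results [AKW14, RWW20, CD26] and divisible items [OSS26]. It mostly concerns the sum of values. Halpern, Manohara and Psomas [HMP26] study $p$-mean welfare with i.i.d. arriving *agents*. Their constant guarantees concern expected utilities or the many-item limit. Here the items arrive, and we evaluate realized utilities at every horizon.

**Techniques we borrow.** Following the conditional marginals of the hindsight solution is a standard device (e.g., [EFGT20]). Our logarithmic inequality for it is related to decoupling [dlPG99] and to the correlation gap [ADSY12]. The greedy algorithm is water-filling with concave returns [DJ12]. Its analysis uses the price argument of [BGGJ22, YLK23] and an exchangeability step in the style of [KRTV13]. The lower bounds use the last-success problem [Bru00] and the triangular instances of [BGGJ22, YLK23].

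## 2 Setup

### 2.1 Online Fair Allocation

The agents have weights $B_i>0$ with $\sum_iB_i=1$. In round $t$ the algorithm sees a value vector $v^t\in\mathbb R^n_{\ge0}$ and irrevocably chooses shares $x^t\ge0$ with $\sum_ix_i^t\le1$. Agent $i$ obtains $U_i=\sum_tv_i^tx_i^t$, and $\mathrm{NW}=\prod_iU_i^{B_i}$. We assume that, almost surely, each agent values some item.

Let $U_i^\star$ and $\mathrm{NW}^\star$ be the utilities and welfare of the hindsight optimum. The *competitive ratio* is
$$\mathrm{CR}=\exp\mathbb E\log\frac{\mathrm{NW}^\star}{\mathrm{NW}}=\exp\sum_iB_i\,\mathbb E\log\frac{U_i^\star}{U_i}.$$
Without randomness this is the usual ratio. In general, $\log\mathrm{CR}$ is the expected regret in the Eisenberg–Gale objective, and Jensen's inequality gives $\mathbb E[\mathrm{NW}/\mathrm{NW}^\star]\ge1/\mathrm{CR}$.

An *offline rule* is a measurable map $y$ from inputs $v=(v^1,\dots,v^T)$ to allocations. We write $Y_i=\sum_tv_i^ty_i^t(v)$ and require $Y_i>0$ almost surely. The *Nash rule* returns the optimum of least Euclidean norm, ignoring agents who value nothing.

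A *trace* is an independent copy of the input, so it contains one sample per round. We write $(v^t,h^{-t})$ for the input $h$ with its $t$-th item replaced by $v^t$. We set $0/0=0$.

A guarantee *survives tampering* if it still holds when an adversary, who sees all items, traces and coins, reorders the items and inserts new ones. The genuine items keep their round labels, and the benchmark uses only them.

For a finite set $R$ of items, let $u_i(R)$ be the utilities under the Nash rule. The price of $j\in R$ is $p_j(R)=\max_{i:u_i(R)>0}B_iv_i^j/u_i(R)$. By the optimality conditions [EG59], an item with positive price is fully allocated to agents who attain this maximum. Hence each agent with $u_i(R)>0$ spends exactly $B_i$, and the prices sum to at most $1$.

### 2.2 Algorithms

**Algorithm 1 (hindsight averaging).** *Given: the distributions and a rule $y$.* On seeing $v^t$, allocate $x^t=\mathbb E[y^t(v)\mid v^t]$.

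**Algorithm 2 (paced greedy).** *Given: one trace.*

1. Give each item of the trace an independent uniform mark in $[0,1]$. Let $R_q$ be the set of items with mark at most $q$, and let $\sigma_i(q)=u_i(R_q)$.
2. Define the *pacing curve* of agent $i$ by
$$\beta_i(U)=\int_0^12q\,\psi(U,\sigma_i(q))\,dq,\qquad \psi(U,\sigma)=\min\Big\{\frac1U,\frac{e^4}{\sqrt{U\sigma}}\Big\},\qquad\psi(U,0)=\frac1U.$$
3. When an item with values $a\ne0$ arrives, let $U_i$ denote the current utilities. Divide the whole item among the agents with $a_i>0$ so that, for some *price* $p$, they all satisfy $B_ia_i\beta_i(U_i+a_ix_i)\le p$, with equality when $x_i>0$.

Each $\beta_i$ is a continuous decreasing bijection of $(0,\infty)$, so Step 3 has a solution. Step 1 solves $T$ convex programs. With an empty trace, $\beta_i(U)=1/U$, and the algorithm is the divisible form of the greedy rule in [YLK23].

**Algorithm 3 (resampled averaging).** *Given: $m$ traces and a rule $y$.* A *scenario* takes each round's item from a uniformly random trace, independently across rounds. For each $t$, draw $m$ independent scenarios $h_{t,1},\dots,h_{t,m}$ in advance. On seeing $v^t$, allocate $x^t=\frac1m\sum_jy^t(v^t,h_{t,j}^{-t})$.

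## 3 Analysis of Hindsight Averaging

Proofs omitted from this section are in Appendix A.

### 3.1 Assumptions on the Input

**Assumption 1.** The vectors $v^1,\dots,v^T$ are independent.

The distributions may differ arbitrarily between rounds and need not have finite means. The agents' values for one item may be correlated in any way.

Under this assumption alone, two nearby goals are impossible. This explains our choice of measure and objective.

**Proposition 1.** Under Assumption 1, even with known distributions:

1. No algorithm guarantees $\mathbb E[\mathrm{NW}]\ge c\,\mathbb E[\mathrm{NW}^\star]$ with an absolute constant $c>0$ (here inputs with $\mathrm{NW}^\star=0$ are allowed).
2. If Nash welfare is replaced by the $p$-mean with any $p<0$, no algorithm has a competitive ratio below $n$.

### 3.2 Nash Welfare Analysis

Algorithm 1 matches each agent's expected utility under $y$. That alone does not control $\mathbb E\log U_i$, because a rare large item may account for the whole expectation. We therefore normalize by an independent copy of the agent's own utility.

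**Lemma 1.** Let $Y\ge0$ and $V>0$ be random variables, and let $V'$ be a copy of $V$ that is independent of $(Y,V)$. If $\mathbb E[Y/(V+V')]\le c$, then for every $\delta\ge0$,
$$\mathbb E\log(Y/V+\delta)\le1+\log(c+\delta).$$

*Proof.* Let $\varphi(w)=\mathbb E[w/(w+V')]\in(0,1]$. The hypothesis says that $\mathbb E[\varphi(V)Y/V]\le c$. By Jensen's inequality,
$$\mathbb E\log\big(\varphi(V)(Y/V+\delta)\big)\le\log(c+\delta).$$
It remains to show that $\mathbb E[-\log\varphi(V)]\le1$.

Let $E,E'$ be fresh independent unit exponentials, and let $G(s)=\Pr(E'/V'>s)$. Since $G$ is continuous, $G(E/V)$ is uniform on $(0,1)$. Also $\varphi(w)=\Pr(E/w<E'/V')=\mathbb E\,G(E/w)$. Jensen's inequality, conditionally on $V$, gives
$$\mathbb E[-\log\varphi(V)]\le\mathbb E[-\log G(E/V)]=1.\qquad\square$$

**Theorem 1 (Upper Bound for Competitive Ratio).** Under Assumption 1, for every offline rule and every agent $i$, Algorithm 1 satisfies
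$$\mathbb E\log(Y_i/U_i)\le1.$$
With the Nash rule it therefore has $\mathrm{CR}\le e$. More generally, if the rounds can be partitioned into $L$ classes such that the items within each class are mutually independent, the bounds are $1+\log L$ and $eL$.

*Proof.* Drop the index $i$. Let $Y^t=v^ty^t(v)$ and $Z^t=\mathbb E[Y^t\mid v^t]$, so that $U=\sum_tZ^t$. Almost surely $Z^t=0$ implies $Y^t=0$, so $U>0$. Let primes refer to an independent copy of the input, and write $U_{-t}=U-Z^t$. Under Assumption 1,
$$1=\sum_t\mathbb E\frac{Z^t}{Z^t+U_{-t}}=\sum_t\mathbb E\frac{Z^t}{Z^t+U'_{-t}}=\sum_t\mathbb E\frac{Y^t}{Z^t+U'_{-t}}\ge\mathbb E\frac{Y}{U+U'}.\tag{1}$$
The second equality uses the independence of the $Z^t$. The third holds because the denominator depends on $v$ only through $v^t$. Now apply Lemma 1 with $V=U$ and $\delta=0$.

With $L$ classes, apply (1) to the sums over one class, with $\ge$ in place of the first equality. Enlarging the denominator to $U+U'$ and adding over the classes gives $\mathbb E[Y/(U+U')]\le L$. $\square$

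The second statement covers inputs made of independent blocks of length $L$, with arbitrary dependence inside a block. Linear growth in $L$ is necessary, as noted after Theorem 5.

**Theorem 2 (Lower Bound for Competitive Ratio).** Under Assumption 1 and with equal weights, the worst-case ratio of every online algorithm is:

1. at least $e$, even if it knows the distributions;
2. at least $(1+\frac1m)e^{m/(m+1)}$, if it has only $m$ traces.

Both bounds also hold for the weaker measure $1/\mathbb E[\mathrm{NW}/\mathrm{NW}^\star]$.

The second bound equals $2\sqrt e\approx3.29$ for $m=1$, and it is always at least $e^{1+1/(2(m+1)^2)}$. So reaching $e+\varepsilon$ requires $\Omega(\varepsilon^{-1/2})$ traces.

### 3.3 Integral Allocations and Submodular Values

An integral allocation may have to leave an agent with nothing, so some additive slack is needed. One item suffices.

**Proposition 2.** Run any fractional algorithm, and give item $t$ to agent $i$ with probability $x_i^t$, independently across rounds. The resulting utilities $\widetilde U_i$ satisfy
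$$\mathbb E\log\frac{U_i}{\widetilde U_i+\max_tv_i^t}\le0.$$

Thus all our upper bounds for additive values hold for integral allocations up to one item, with the same constants.

For submodular values, let the items have independent types $\theta^t$. Agent $i$ has a monotone submodular function $f_i$ on finite sets of (round, type) pairs, with $f_i(\emptyset)=0$. An offline rule maps the types to a lottery over allocations, and $y_i^t$ is the probability that $i$ receives item $t$. Algorithm 1 treats $x^t$ as an independent lottery. The utilities $Y_i$ and $U_i$ are expectations over the lotteries, given the realized types.

**Theorem 3 (Submodular Values).** For every offline rule and every agent, $\mathbb E\log(Y_i/U_i)\le\log(3e/2)$.

## 4 Analysis of Paced Greedy

Proofs omitted from this section are in Appendix B.

### 4.1 Price Analysis

We first show that a fresh item rarely gives agents much utility compared with the equilibrium of the trace. The following monotonicity property is known [SS19], and the appendix includes a proof.

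**Lemma 2.** If $R\subseteq R'$, then $u_i(R)\le u_i(R')$ for all $i$.

**Lemma 3.** Let $R'$ be $R$ together with a new item of values $a$, and let $\hat p$ be that item's price in $R'$. Every division $x$ of the new item satisfies
$$\sum_iB_i\min\Big\{1,\frac{a_ix_i}{u_i(R)}\Big\}\le3\hat p.$$

*Proof.* Write $u_i=u_i(R)$ and $u_i'=u_i(R')$. Agents with $u_i'=0$ contribute nothing, so ignore them. Let $s_i$ be the fraction of $u_i'$ that comes from the new item. Then $\sum_iB_is_i=\hat p$.

Let $A=\{i:u_i>0\}$, and let $r_i=u_i'/u_i\ge1$ for $i\in A$. The utilities $(1-s_i)u_i'$ are attainable from $R$. Pricing them at $p(R)$ gives $\sum_{A}B_i(1-s_i)r_i\le\sum_AB_i$, and hence
$$\sum_AB_i(1-s_i)(r_i-1)\le\hat p.$$
For $i\in A$ we have $1-u_i/u_i'\le\min\{1,r_i-1\}\le s_i+(1-s_i)(r_i-1)$. For $i\notin A$ we have $1-u_i/u_i'=1=s_i$. Therefore $\sum_iB_i(1-u_i/u_i')\le2\hat p$.

Finally, $\min\{1,z/u\}\le z/u'+1-u/u'$ whenever $z\ge0$ and $0\le u\le u'$. Take $z=a_ix_i$ and use $\sum_iB_ia_ix_i/u_i'\le\hat p$. $\square$

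**Lemma 4.** Under Assumption 1, let $w_i$ be the utilities of any hindsight allocation of the genuine items. The final utilities of Algorithm 2 satisfy
$$\sum_iB_i\,\mathbb E[w_i\beta_i(U_i)]\le16.$$
This survives tampering, and it also holds if only a fixed subset of the rounds arrives.

*Proof.* Let $p^t$ be the algorithm's price for genuine item $t$. Let $z_i^t$ be agent $i$'s gain from that item, and $U_i^t$ her utility just afterwards. Since $\beta_i$ decreases, $B_iv_i^t\beta_i(U_i)\le p^t$. Therefore
$$\sum_iB_iw_i\beta_i(U_i)\le\sum_tp^t=\int_0^12q\sum_iB_i\sum_tz_i^t\,\psi(U_i^t,\sigma_i(q))\,dq.\tag{2}$$

Fix $q$ and $i$, and write $\sigma=\sigma_i(q)$. The terms with $U_i^t\le\sigma$ sum to at most $\int_0^\sigma\psi(U,\sigma)\,dU\le2+8=10$. Every other term is at most $z_i^t/U_i^t\le\min\{1,z_i^t/\sigma\}$.

Let $R_q^{-t}$ be $R_q$ without the sample of round $t$. Let $\hat p^t$ be the equilibrium price of $v^t$ when it is added to $R_q^{-t}$. Lemmas 2 and 3 give
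$$\sum_iB_i\min\{1,z_i^t/\sigma_i(q)\}\le3\hat p^t.$$
The item $v^t$ and the sample of round $t$ have the same law, and that sample lies in $R_q$ with probability $q$. So $q\sum_t\mathbb E\hat p^t$ is at most the expected total price in $R_q$, which is at most $1$. The expectation of (2) is thus at most $\int_0^12q(10+3/q)\,dq=16$. $\square$

### 4.2 Nash Welfare Analysis

The trace may be far richer than the real input for some agent. The curve mixes over all thinning rates $q$ for this reason, since a thin part of the trace is rarely richer. Let
$$Q_i=\sup\{q\in[0,1]:\sigma_i(q)\le U_i^\star\}.$$

**Lemma 5.** For $q\in(0,1]$, $\Pr(Q_i<q)\le q/(1+q)$.

**Theorem 4 (Upper Bound from One Trace).** Under Assumption 1, Algorithm 2 has $\mathrm{CR}\le77$. Moreover, $\rho_i=U_i^\star/U_i$ satisfies $\sum_iB_i\,\mathbb E\rho_i^{1/8}\le6$. Both bounds survive tampering.

*Proof.* Let $X_i=U_i^\star\beta_i(U_i)$, so that $\sum_iB_i\mathbb EX_i\le16$ by Lemma 4. Since $\psi$ is nonincreasing in $\sigma$, we have $\beta_i(U)\ge Q_i^2\psi(U,U_i^\star)$. Hence
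$$g(\rho_i):=\min\{\rho_i,e^4\sqrt{\rho_i}\}\le X_i/Q_i^2.\tag{3}$$

Put $\ell_i=\log(1/Q_i)$. By (3),
$$\log\rho_i\le\max\{\log X_i+2\ell_i,\ 2\log X_i+4\ell_i-8\}.$$
The tangent bounds $\log X\le X/16-1+\log16$ and $2\log X\le X/16-2+2\log32$ now give
$$\log\rho_i\le\frac{X_i}{16}-1+\log16+2\ell_i+2\big(\ell_i-4.5+\log8\big)_+.$$
By Lemma 5, $\mathbb E\ell_i\le\int_0^1\frac{dq}{1+q}=\log2$ and $\Pr(\ell_i>s)\le e^{-s}$. Therefore
$$\log\mathrm{CR}\le\log64+16e^{-4.5}<\log77.$$

For the moment bound, (3) gives $\rho_i^{1/8}\le1+X_i^{1/4}Q_i^{-1/2}$, and Lemma 5 gives $\mathbb EQ_i^{-2/3}\le3$. By Hölder's inequality the weighted sum is at most $1+16^{1/4}3^{3/4}<6$. $\square$

### 4.3 Nash Welfare Analysis without a Trace

Call an input *periodic with $D$ cycles* if it satisfies Assumption 1 and its sequence of distributions repeats $D$ times. Earlier cycles can then serve as a trace for later ones.

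**Theorem 5 (Periodic Input).** There is an algorithm that knows only the cycle length and has $\mathrm{CR}=O(n^{1/D})$, with an absolute constant. With equal weights, every algorithm that is not given the distributions or samples has worst-case ratio at least $(n!)^{1/(nD)}\ge(n/e)^{1/D}$.

The case $D=1$ recovers the adversarial bound of [YLK23], and the ratio becomes constant after $\log n$ cycles. The lower bound is proved on average over a fixed random input. For $D=1$ and $n=L$, that input has $L$ dependent rounds and a known law. So the factor $eL$ in Theorem 1 cannot be replaced by anything below $L/e$.

## 5 A Best-of-Many-Worlds Guarantee

Algorithm 3 reuses the same traces in every round, so its errors in different rounds are dependent. The next lemma bounds their total effect without reference to $n$ or $T$. Proofs omitted from this section are in Appendix C.

**Lemma 6.** Let $k\ge2$ be an integer, $\delta=1/k$ and $m\ge11k^8$. Under Assumption 1, for every offline rule and every agent, the utility $\widehat U_i$ of Algorithm 3 satisfies
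$$\mathbb E\log\frac{Y_i}{\widehat U_i+\delta Y_i}\le1+2\delta.$$
For the Nash rule and the inputs of Theorem 6(1), the left side has limit superior at most $\delta$.

**Theorem 6 (Best of Many Worlds).** For every $\varepsilon\in(0,1)$ there is an algorithm, using $m=\mathrm{poly}(1/\varepsilon)$ traces, with all of the following guarantees.

1. *Small independent items.* Consider a sequence of inputs that satisfy Assumption 1, with fixed agents and weights, values in $[0,1]$, and $\mathbb E\sum_tv_i^t\to\infty$ for every $i$. Then $\limsup\mathrm{CR}\le1+\varepsilon$.
2. *Arbitrary independent items.* Under Assumption 1, $\mathrm{CR}\le e+\varepsilon$. This survives tampering.
3. *Adversarial input.* For every input and any contents of the traces, $\mathrm{NW}^\star/\mathrm{NW}\le100n/\varepsilon$.

The algorithm solves $O(mT)$ Eisenberg–Gale programs.

*Proof.* Let $\eta=\varepsilon/100$, $k=\lceil\eta^{-9}\rceil$, $\delta=1/k$ and $m=11k^8$. Output a convex combination of three allocations:

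- Algorithm 3 with the Nash rule, with weight $1-2\eta$;
- Algorithm 2 on the first trace, with weight $\eta$;
- the equal split, with weight $\eta$.

The equal split gives $U_i\ge\eta U_i^\star/n$, which proves (3).

Let $\rho_i$ be the ratio achieved by Algorithm 2 alone. Then
$$U_i\ge(1-2\eta)\widehat U_i+\frac{\eta U_i^\star}{\rho_i}\ge(1-2\eta)(\widehat U_i+\delta U_i^\star)\min\Big\{1,\frac{\eta}{\delta\rho_i}\Big\}.$$
We have $\log_+(\delta\rho_i/\eta)\le\log_+(\eta^8\rho_i)\le3\eta\rho_i^{1/8}$. Theorem 4 therefore gives
$$\log\mathrm{CR}\le\sum_iB_i\,\mathbb E\log\frac{U_i^\star}{\widehat U_i+\delta U_i^\star}-\log(1-2\eta)+18\eta.$$
By Lemma 6, this is at most $1+21\eta$ in case (2), and at most $21\eta$ in the limit in case (1). Algorithm 3 treats each item separately, so tampering cannot hurt it. $\square$

## 6 Conclusion

Independence alone reduces the cost of allocating online from $\Theta(n)$ to exactly $e$. One trace keeps the cost constant, and a bounded number of traces nearly recovers $e$ while preserving an $O(n)$ adversarial guarantee.

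Three quantitative questions remain open. The optimal ratio from one trace lies between $2\sqrt e$ and $77$. The number of traces needed for $e+\varepsilon$ lies between $\Omega(\varepsilon^{-1/2})$ and our unoptimized $O(\varepsilon^{-72})$. For submodular values, the optimal ratio lies between $e$ and $3e/2$.

## A Missing Proofs in Section 3

### A.1 Proof of Proposition 1

*Part 1.* Take $L$ main agents of total weight $1-\gamma$ and auxiliary agents of total weight $\gamma$, with equal weights inside each group. For $t\le L$, draw independent uniform subsets $A_t\subseteq[L]$ of size $L-t+1$. Item $t$ is worth $M^t$ to the main agents in $A_t$ and nothing to the other main agents.

For each $t<L$ and $j\in[L]$, one auxiliary agent values item $t$ at $1$ if $j\in A_t$, and item $t+1$ at $1$ if $j\notin A_{t+1}$. Then $\mathrm{NW}^\star=0$ unless $A_1\supset\dots\supset A_L$, so both expectations come from that event alone.

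Condition on that event. The agent $\pi(t)\in A_t\setminus A_{t+1}$, where $A_{L+1}=\emptyset$, is uniform in $A_t$ given the past. So $\mathbb Ex^t_{\pi(t)}\le1/(L-t+1)$, and her utility is at most $M^t(x^t_{\pi(t)}+L/M)$. In hindsight she can receive almost all of item $t$, with a small reserve left for the auxiliary agents. Let $\gamma\to0$ and then $M\to\infty$. The AM–GM inequality bounds the ratio of expectations by $\frac1L\sum_{t\le L}\frac1t+o(1)$, which tends to $0$ with $L$.

*Part 2.* The first item is worth $1$ to everyone. The second is worth $M$ to everyone except a uniformly random agent $j$, who values it at $0$. As $M\to\infty$, the optimal $p$-mean tends to $n^{-1/p}$. The algorithm obtains at most $n^{-1/p}x_j^1$, and $\mathbb Ex_j^1\le1/n$. Jensen's inequality finishes the proof. $\square$

### A.2 Proof of Theorem 2

Let $v_i^t=M^tb_i^t$, where $M=n^2$, $b_i^t\in\{0,1\}$ and $b_i^1=1$. The data of different agents, including their traces, will be i.i.d. with a law that does not depend on $n$. Define:

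- $\tau_i$, the last round with $b_i^t=1$, and $\pi_t=\Pr(\tau_i=t)$;
- $N_t$, the number of agents with $\tau_i=t$;
- $\lambda_i^t$, the probability that $\tau_i=t$ given everything the algorithm has seen in round $t$, and $\lambda_i=\lambda_i^{\tau_i}$.

Note that $\lambda_i$ depends only on agent $i$'s data and takes finitely many positive values.

In hindsight, item $t$ can be shared among the $N_t$ agents whose last valued item it is. Online, $U_i\le M^{\tau_i}(x_i^{\tau_i}+T/M)$. By AM–GM,
$$\frac{\mathrm{NW}}{\mathrm{NW}^\star}\le\Big(\sum_i\frac{\pi_{\tau_i}}{\lambda_i}\Big(x_i^{\tau_i}+\frac TM\Big)\Big)\prod_i\Big(\frac{\lambda_iN_{\tau_i}}{n\pi_{\tau_i}}\Big)^{1/n}.$$
For fixed $T$, both factors are bounded uniformly in $n$. Since $\mathbb E[\mathbf 1\{\tau_i=t\}x_i^t/\lambda_i^t]\le\mathbb Ex_i^t$, the first factor has mean at most $1+O(1/n)$. The second converges in probability to $\exp\mathbb E\log\lambda_1$. Hence
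$$\limsup_{n\to\infty}\mathbb E[\mathrm{NW}/\mathrm{NW}^\star]\le\exp\mathbb E\log\lambda_1.$$

*Part 1.* Let the $b_i^t$ be independent Bernoulli$(1/t)$ variables. Then $\tau_i$ is uniform on $[T]$ and $\lambda_i=\tau_i/T$. The bound equals $(T!)^{1/T}/T$, which tends to $1/e$.

*Part 2.* Give agent $i$ a hidden deadline $d_i$, uniform on $[T]$ and common to the input and all traces. The bits $b_i^t$ are independent Bernoulli$(\gamma)$ for $2\le t\le d_i$, and zero afterwards. Given the deadlines, Assumption 1 holds, so it suffices to bound the average over deadlines.

In round $\tau_i$, let $r\ge\tau_i$ be the latest round in which the algorithm has seen a $1$ for agent $i$, in the input or in a trace. The posterior probability of $d_i=r+j$ is proportional to $(1-\gamma)^{mj}$. Therefore
$$\lambda_i=(1-\gamma)^{r-\tau_i}\,\frac{\sum_{j=0}^{T-r}(1-\gamma)^{(m+1)j}}{\sum_{j=0}^{T-r}(1-\gamma)^{mj}}.$$
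Let $T\to\infty$ and then $\gamma\to0$. The fraction tends in probability to $m/(m+1)$. Counting backwards from $d_i$ shows that $\gamma(r-\tau_i)$ tends in law to $(E_1-E_m)_+$, where $E_1,E_m$ are independent exponentials with rates $1$ and $m$. This limit has mean $m/(m+1)$. By Fatou's lemma,
$$\liminf\mathbb E[-\log\lambda_i]\ge\frac m{m+1}+\log\Big(1+\frac1m\Big).\qquad\square$$

### A.3 Proof of Proposition 2

Condition on the input and the fractional allocation, and drop $i$. Let $Z^t$ be the realized gain in round $t$, and let $c=\max_tv^t$. The $Z^t$ are independent and lie in $[0,c]$, so
$$\mathbb E\frac{U}{\widetilde U+c}\le\sum_t\mathbb EZ^t\cdot\mathbb E\frac1{\widetilde U-Z^t+c}=\sum_t\mathbb E\frac{Z^t}{\widetilde U-Z^t+c}\le\mathbb E\frac{\sum_tZ^t}{\widetilde U}\le1.$$
Apply Jensen's inequality. $\square$

### A.4 Proof of Theorem 3

Drop $i$. Let $U(\theta)$ be the online utility on types $\theta$. Let $\Delta_t(\theta)$ be the expected marginal value of item $t$ with respect to the agent's online bundle from the other rounds. Submodularity gives $\sum_tx^t\Delta_t(\theta)\le U(\theta)$. As in Theorem 1, $U>0$ almost surely.

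For an independent copy $\theta'$, monotonicity and submodularity also give
$$Y(\theta)\le U(\theta')+\sum_ty^t(\theta)\,\Delta_t(\theta^t,\theta'^{-t}),\qquad U(\theta^t,\theta'^{-t})\le U(\theta)+U(\theta').$$
Divide the first inequality by $U(\theta)+U(\theta')$ and take expectations. Conditioning on $(\theta^t,\theta'^{-t})$ replaces $y^t$ by $x^t$, so
$$\mathbb E\frac{Y}{U+U'}\le\frac12+\sum_t\mathbb E\frac{y^t(\theta)\Delta_t(\theta^t,\theta'^{-t})}{U(\theta^t,\theta'^{-t})}=\frac12+\mathbb E\frac{\sum_tx^t\Delta_t(\theta)}{U(\theta)}\le\frac32.$$
Apply Lemma 1. $\square$

## B Missing Proofs in Section 4

### B.1 Proof of Lemma 2

Use primes for $R'$, and suppose that $S=\{i:u_i'<u_i\}$ is nonempty. Let $\Gamma$ be the set of items with positive price that agents of $S$ buy in $R$. Each $j\in\Gamma$ has $p_j'>p_j$. Any buyer $k$ of such an item in $R'$ satisfies
$$B_kv_k^j/u_k'=p_j'>p_j\ge B_kv_k^j/u_k,$$
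so $k\in S$. Thus in $R'$ the agents of $S$ spend at least $\sum_\Gamma p_j'>\sum_\Gamma p_j\ge\sum_SB_i$. This exceeds their total weight, a contradiction. $\square$

### B.2 Proof of Lemma 5

Let $h\ge0$ be a bounded function of a set of items that does not decrease when an item is deleted. We claim that
$$\mathbb E[h(R_q)^q]\ge(\mathbb E\,h(R_1))^q.$$
For one round, normalize $h(\emptyset)=1$, so that $h\le1$. With $\bar h=\mathbb Eh(R_1)$, the left side is at least $1-q+q\bar h\ge\bar h^{\,q}$. For more rounds, condition on the last round and apply induction to the others. Then apply the one-round case to the conditional mean of $h$.

Take $h=\mathbf 1\{u_i<\lambda\}$, which is allowed by Lemma 2. With $G(\lambda)=\Pr(\sigma_i(q)<\lambda)$, we get $\Pr(U_i^\star<\lambda)\le G(\lambda)^{1/q}$. The input is independent of the trace, and $G(\sigma_i(q))$ is stochastically dominated by a uniform variable. Hence
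$$\Pr(Q_i<q)\le\Pr(U_i^\star<\sigma_i(q))\le\int_0^1s^{1/q}\,ds=\frac q{1+q}.\qquad\square$$

### B.3 Proof of Theorem 5

*Upper bound.* Phase $0$ is the first cycle, and its items are split equally. Phase $j\ge1$ consists of cycles $2^{j-1}+1,\dots,\min\{2^j,D\}$. In it we restart Algorithm 2, using all earlier items as the trace.

Let $\rho_i=U_i^\star/U_i$, let $s_i^j$ be the fraction of $U_i^\star$ that comes from phase $j$, and let $w_j=2^{j-1}/D$. The Nash rule is symmetric under permutations of the cycles. Hence $\mathbb Es_i^0=1/D$, and $\mathbb Es_i^j\le w_j\le1$ for $j\ge1$.

Each trace is part of the input, so $\sigma_i(q)\le U_i^\star$ by Lemma 2. An agent's utility within a phase is at most $U_i$. Lemma 4 therefore gives, with $g$ as in (3),
$$\sum_iB_i\,\mathbb E[s_i^jg(\rho_i)]\le16\qquad(j\ge1).$$
For $w\in(0,1]$ and $\rho>0$ we have $\log\rho\le2wg(\rho)+2\log(1/w)$. Taking $w=w_j$,
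$$\sum_iB_i\,\mathbb E[s_i^j\log\rho_i]\le32w_j+2w_j\log(1/w_j).$$
These bounds sum to $O(1)$ over $j\ge1$. Phase $0$ gives $\rho_i\le n/s_i^0$, so $\mathbb E[s_i^0\log\rho_i]\le(\log n)/D+1/e$. Adding over the phases yields $\log\mathrm{CR}\le(\log n)/D+O(1)$.

*Lower bound.* Let each cycle have $n$ rounds, and draw a uniform permutation $\pi$ of the agents. Item $t$ of cycle $d$ is worth $M^{Nt+\kappa_{d,t}}$ to agents $\pi(t),\dots,\pi(n)$ and nothing to the rest. The $\kappa_{d,t}$ are i.i.d. uniform on $\{0,\dots,N-1\}$. Given $\pi$, the input is periodic.

In hindsight, agent $\pi(t)$ can receive the most valuable copy of item $t$, of value $a_t$. Always $U_{\pi(t)}\le nDa_t$. Ties among the $\kappa_{d,t}$ have probability tending to $0$ as $N\to\infty$. Without ties, $U_{\pi(t)}\le a_t(x+nD/M)$, where $x\le1$ is her share of the best copy.

That copy lies in the first cycle with probability tending to $1/D$. At that moment $\pi(t)$ is uniform among $n-t+1$ agents, so $x$ has conditional mean at most $1/(n-t+1)$. Let $N,M\to\infty$. Jensen's inequality gives
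$$\liminf\mathbb E\log(a_t/U_{\pi(t)})\ge\frac1D\log(n-t+1).$$
Average over $t$, and then fix the worst $\pi$. $\square$

## C Missing Proofs in Section 5

### C.1 Proof of Lemma 6

Drop $i$. For an input $H$, let $s_t(H)$ be the fraction of $Y(H)$ that comes from item $t$. For the real input $v$ and a second input $h$, define the clipped quantities
$$c_t(h)=s_t(v^t,h^{-t})\min\Big\{\frac{Y(v^t,h^{-t})}{Y(v)},k^2\Big\},\qquad G_v(h)=\sum_tc_t(h).$$
Let $C=\mathbb E[G_v(h)\mid v]$, where $h$ is a fresh input. Let $\widehat C=\frac1m\sum_{t,j}c_t(h_{t,j})$, using the algorithm's scenarios. Then $\widehat C\le\widehat U/Y(v)$.

**Step 1: $\mathbb E\log\frac1{C+\delta}\le1+\delta$.** For an input $H$, draw an index $J(H)$ with distribution $s(H)$. For each $t$ and each $j\in[k]$, let $H_{t,j}$ consist of $v^t$ and fresh independent items in the other rounds. Put
$$\zeta_{t,j}=Y(H_{t,j})\mathbf 1\{J(H_{t,j})=t\},\qquad\zeta_{t,0}=Y(v)\mathbf 1\{J(v)=t\}.$$
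Given $v^t$, the variables $\zeta_{t,0},\dots,\zeta_{t,k}$ are i.i.d. The averages $W_t=\delta\sum_{j\ge1}\zeta_{t,j}$ are independent across $t$.

Let $W=\sum_tW_t$ and $V=W+\delta Y(v)$, and use primes for independent copies. As in (1), and then exchanging $\zeta_{t,1}$ with $\zeta_{t,0}$,
$$1\ge\sum_t\mathbb E\frac{\zeta_{t,1}}{W_t+W'_{-t}}=\sum_t\mathbb E\frac{\zeta_{t,0}}{W_t-\delta\zeta_{t,1}+\delta\zeta_{t,0}+W'_{-t}}\ge\mathbb E\frac{Y(v)}{V+V'}.$$
Lemma 1 gives $\mathbb E\log(Y(v)/V+\delta)\le1+\delta$.

Now let $\overline W=\delta\sum_t\sum_{j\ge1}\min\{\zeta_{t,j}/Y(v),k^2\}$. Then $\mathbb E[\overline W\mid v]=C$ and $\overline W\ge\min\{W/Y(v),k\}$. The latter implies $1/(\overline W+\delta)\le Y(v)/V+\delta$. Jensen's inequality, conditionally on $v$, completes the step.

**Step 2: $\mathbb E(\widehat C-C)^2\le11k^4/m$.** Let $\overline C$ be the average of $G_v$ over all $m^T$ scenarios. Given $v$ and the traces, $\widehat C$ is a sum of independent terms with total mean $\overline C$. Each $(v^t,h_{t,j}^{-t})$ has the law of the input, $c_t^2\le k^4s_t$, and $\sum_t\mathbb Es_t=1$. Hence $\mathbb E(\widehat C-\overline C)^2\le k^4/m$.

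Next let $\mathcal N_\alpha=\mathbb E[G_v(h)G_v(h')\mid v]$. Here $h$ is fresh, and $h'$ independently keeps each item of $h$ with probability $\alpha$ and otherwise resamples it. Two independent scenarios use the same trace in a given round with probability $1/m$. So $\mathbb E[\overline C\mid v]=C$ and $\mathrm{Var}(\overline C\mid v)=\mathcal N_{1/m}-\mathcal N_0$.

By the Hoeffding–Efron–Stein decomposition [ES81], $\mathcal N_\alpha$ is a polynomial in $\alpha$ with nonnegative coefficients. Therefore $\mathcal N_{1/m}-\mathcal N_0\le\frac2m\mathcal N_{1/2}$. With $\alpha=1/2$,
$$\mathbb E\,\mathcal N_{1/2}\le k^4\sum_{t,r}\mathbb E\big[s_t(v^t,h^{-t})\,s_r(v^r,h'^{-r})\big].$$
The terms with $t=r$ sum to at most $1$. For $t\ne r$, the two arguments have the law of $(h,h')$ conditioned on rounds $t$ and $r$ both being resampled. That event has probability $1/4$, so the term is at most $4\,\mathbb E[s_t(h)s_r(h')]$. These terms sum to at most $4$. Thus $\mathbb E(\overline C-C)^2\le10k^4/m$, and the two variances add.

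**Step 3: conclusion.** The function $z\mapsto\log(z+\delta)$ is $k$-Lipschitz on $z\ge0$. So
$$\mathbb E\log\frac{Y}{\widehat U+\delta Y}\le\mathbb E\log\frac1{C+\delta}+k\sqrt{11k^4/m}\le\mathbb E\log\frac1{C+\delta}+\delta.\tag{4}$$
With Step 1, this proves the first claim.

**Step 4: small items.** Let $\mu_i=\mathbb EU_i^\star$. Since the prices sum to at most $1$, we have $U_i^\star\ge B_i\sum_tv_i^t$, so $\mu_i\to\infty$. All limits of random variables below are in probability.

Agent $i$'s utility under Algorithm 1 is a sum of independent $[0,1]$ variables with total mean $\mu_i$. Its ratio to $\mu_i$ therefore tends to $1$. Put $z_i=U_i^\star/\mu_i$. Optimality gives $\prod_iz_i^{B_i}\ge1-o(1)$. The arithmetic mean $\sum_iB_iz_i$ dominates this product and has expectation $1$, so both tend to $1$. Hence $\sum_iB_i(z_i-1-\log z_i)\to0$, and every $z_i\to1$.

Drop $i$ again. With probability tending to $1$ we have $k^2Y(v)\ge2\mu$, and then
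$$C\cdot Y(v)\ge\sum_t\mathbb E\big[s_t\min\{Y,2\mu\}\mid v^t\big].$$
The right side is a sum of independent $[0,1]$ variables with total mean $(1-o(1))\mu$. So $C\ge1-o(1)$. Since $\log\frac1{C+\delta}\le\log k$ always, its expectation has limit superior at most $0$. The second claim now follows from (4). $\square$
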